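\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Localization of the Riemann--Roch number\\
for arbitrary commuting Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujita, Furuta and Yoshida localized the Riemann--Roch number of a
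completely integrable system at its Bohr--Sommerfeld fibers and its
singular fibers. We prove a localization theorem for any finite family
of smooth Poisson commuting functions, with no condition on their
number, their singularities or the closedness of their orbits. A fiber,
singular or not, can be discarded as soon as the Laplacian along the
orbits is strictly positive near it. The local contributions are
integers determined by the system. The main step is to construct
commuting local circle actions from this inequality alone.
\end{abstract}

\section{Introduction}

This paper removes three hypotheses from the localization theorem of
H.~Fujita, M.~Furuta and T.~Yoshida \cite{FFY1}: that the discarded
fibers are regular, that the system is complete, and that its orbits in
those fibers are tori.

Let $M$ be a closed symplectic manifold with a prequantizing line bundle
$L$ and a completely integrable system. Theorem~2.2 of \cite{FFY1}
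writes the Riemann--Roch number $RR(M,L)$ as a sum of integers attached
to disjoint open sets. These sets must contain all Bohr--Sommerfeld
fibers and all singular fibers. Section~7 of that paper asks what
happens for a system which is not complete and has non-periodic orbits.

In \cite{FFY2,FFY3} the same authors replaced the torus bundle by a
compatible family of torus fibrations of varying rank, and Fujita
\cite{F} studied the dependence of the resulting index on the covering.
These fibrations are part of the input. Near a singular fiber their
natural source is a torus action preserving the system. Such actions
were found by N.~T.~Zung for non-degenerate singularities \cite{Z1}, and
by Zung and E.~Kudryavtseva for classes of analytic singularities
\cite{Z2,Kud}. For fibrations without singular fibers, other approaches
are given in \cite{Kub,HKY}.

We assume only an inequality. Let $X_1,\dots,X_k$ be the Hamiltonian
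vector fields of smooth commuting functions. We show that $RR(M,L)$ is
localized at the fibers near which
$\sum_j\nabla_{X_j}^*\nabla_{X_j}$ fails to be strictly positive on
sections of $L$. At a regular fiber of a complete system, this failure
is the Bohr--Sommerfeld condition. In general the flows preserve no
Riemannian metric. The inequality can also hold when no circle action
with non-trivial holonomy preserves the system
(Example~\ref{ex:nocircle}).

The argument has four steps.
\begin{enumerate}
\item The inequality forces a closed trajectory of bounded period
through every point, with holonomy away from $1$ and unipotent
linearization. No continuous choice of period is needed.
\item At a small scale the return maps become commuting affine maps.
Subtracting their logarithms from the flows gives approximate circle
actions.
\item A construction on the loop space turns these into exact commuting
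circle actions. They need not preserve the system.
\item We perturb the Dirac operator by the Hilbert transforms along the
circles. An estimate in the style of Y.~Tian and W.~Zhang \cite{TZ}
holds for any superposition of these perturbations, so that the index
does not depend on the choices.
\end{enumerate}
The structure obtained in the third step is a special F-structure in
the sense of J.~Cheeger and M.~Gromov \cite{CG}. That step borrows from
their gluing method and from the averaging methods of \cite{GK,W}.

Section~2 states the theorem, and Section~3 states an index theorem for
systems of circle actions. Section~4 reduces the former to the latter,
which is proved in Section~5. Section~6 contains examples. Section~7
describes what remains open.

\section{Symplectic formulation}

Let $(M,\omega)$ be a symplectic manifold and $(L,\nabla)$ a Hermitian
line bundle with curvature $-2\pi i\omega$. A \emph{commuting system} is
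a proper $C^\infty$ map $f=(f_1,\dots,f_k)$ from $M$ to an open set
$U\subset\R^k$ such that $\{f_i,f_j\}=0$. The number $k$ is arbitrary,
and nothing is assumed about the rank of $df$.

The Hamiltonian vector fields $X_j$ generate an action $\Phi_t$ of
$\R^k$. We write $X_t=\sum t_jX_j$. A \emph{period} of $x\in M$ is a
vector $t$ with $\Phi_t(x)=x$. The holonomy of $L$ along the loop
$\Phi_{st}(x)$, $0\le s\le1$, is denoted by $\hol(x,t)$. Since orbits
are isotropic, it is constant as $x$ moves in an orbit.

\begin{definition}\label{def:acyclic}
A point $b\in U$ is \emph{$L$-acyclic} if there are a neighborhood $U'$
of $b$ and $c>0$ such that
\begin{equation}\label{eq:gap}
\sum_j\|\nabla_{X_j}u\|^2\ge c\|u\|^2
\end{equation}
for all smooth sections $u$ of $L$ compactly supported in $f^{-1}(U')$.
The norm is the $L^2$-norm for the Liouville measure.
\end{definition}

The geometric meaning of this condition is given by the next
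proposition, which is proved in Section~\ref{sec:periods}.

\begin{proposition}\label{prop:periods}
For an open set $U'\subset U$ the following are equivalent. The
constants can be chosen to depend only on one another and on $k$.
\begin{enumerate}
\item[(a)] The inequality \eqref{eq:gap} holds for some $c>0$.
\item[(b)] For some $\epsilon>0$, no orbit in $f^{-1}(U')$ carries a
non-zero section satisfying $\nabla_{X_j}u=i\eta_ju$ for all $j$, with
$\eta\in\R^k$ and $|\eta|<\epsilon$.
\item[(c)] For some $\Lambda>0$, every $x\in f^{-1}(U')$ has a period
$t$ with $|t|\le\Lambda$ and $|\hol(x,t)-1|\ge1$.
\item[(d)] Condition (c) holds with periods for which $d\Phi_t$ is
unipotent on $T_xM$.
\end{enumerate}
\end{proposition}

A Bohr--Sommerfeld orbit is one which carries a solution as in (b) with
$\eta=0$. Thus acyclicity says that there is no Bohr--Sommerfeld orbit
near the fiber, even after a small constant shift of the connection
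along the orbits.

\begin{theorem}\label{thm:main}
To every commuting system $f:M\to U$ whose non-acyclic points form a
compact subset $\Sigma$ of $U$, one can attach an integer $RR(M,L)$. It
depends only on the isomorphism class of $(M,\omega,L,\nabla,f)$ and has
the following properties.
\begin{enumerate}
\item If $M$ is closed, it is the index of the Dolbeault operator with
coefficients in $L$.
\item If $U_1,\dots,U_m\subset U$ are disjoint open sets covering
$\Sigma$, and $V_i=f^{-1}(U_i)$, then
$$RR(M,L)=\sum_{i=1}^m RR(V_i,L).$$
\item Let $(\omega_\nu,\nabla_\nu,f_\nu)$, $0\le\nu\le1$, be a family,
continuous in the $C^\infty$ topology, such that $M\times[0,1]\to U$ is
proper. Suppose that, for $b$ outside a fixed compact subset of $U$,
\eqref{eq:gap} holds locally uniformly in $(b,\nu)$. Then $RR(M,L)$ is
independent of $\nu$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\dim M=2k$, that $b$ is a regular value, and that no
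component of its fiber is Bohr--Sommerfeld. In action-angle coordinates
each component has a circle with holonomy different from $1$. A multiple
of this circle gives (c) near $b$, uniformly under small deformations.
So Theorem~\ref{thm:main} implies \cite[Theorem~2.2]{FFY1}. It also
applies to singular Lagrangian fibrations over any manifold, because the
base can be embedded in some $\R^k$.
\end{remark}

Taking $m=0$ in property 2 gives the following.

\begin{corollary}
If $M$ is closed and $RR(M,L)\ne0$, then $0$ lies in the spectrum of
$\sum_j\nabla_{X_j}^*\nabla_{X_j}$ for every finite family of commuting
functions on $M$.
\end{corollary}

\section{Topological formulation}

In this section $(M,g,J)$ is an almost Hermitian manifold, and
$(L,\nabla)$ is any Hermitian line bundle with connection.

\begin{definition}
A \emph{circle system} consists of smooth functions
$\ell_1,\dots,\ell_r$ on $M$ and, for each $a$, an action of $\R/\Z$ on
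the Hermitian bundle $L$ over $W_a=\{\ell_a<2\}$, such that
\begin{enumerate}
\item each action preserves $g$, $J$, $\nabla$ and all the functions
$\ell_b$;
\item the actions commute over the intersections $W_a\cap W_b$.
\end{enumerate}
We put $V_\infty=\bigcup_a\{\ell_a<0\}$. An object is \emph{invariant}
if every action preserves it over the set where that action is defined.
\end{definition}

Let $Y_a$ be the generating vector field on $W_a$. Define the real
function $\mu_a$ by writing the Lie derivative on sections of $L$ as
$\nabla_{Y_a}+2\pi i\mu_a$.

\begin{definition}
The circle system is \emph{acyclic} if
\begin{equation}\label{eq:weight}
\sum_{a\in I}\xi_a\mu_a(x)<\sum_{a\in I}\max(\xi_a,0)
\end{equation}
whenever $x\in\bigcap_{a\in I}W_a$, $0\ne\xi\in\R^I$ and
$\sum_{a\in I}\xi_aY_a(x)=0$. A \emph{cut-off} is an invariant smooth
function $h:M\to[0,1]$ with compact support such that
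$\supp h\cap\{h=0\}\subset V_\infty$.
\end{definition}

\begin{theorem}\label{thm:top}
An acyclic circle system and a cut-off $h$ determine an integer
$\Ind(h)$, which depends only on the data near $\supp h$ and has the
following properties.
\begin{enumerate}
\item If $M$ is closed, $\Ind(1)$ is the index of the Dolbeault operator
with coefficients in $L$.
\item $\Ind$ is additive for cut-offs with disjoint supports.
\item $\Ind(h)$ is constant in smooth families of all the data, provided
the conditions on $h$ hold on $M\times[0,1]$.
\end{enumerate}
\end{theorem}

\section{Construction of circle systems}

In this section we deduce Theorem~\ref{thm:main} from
Theorem~\ref{thm:top}. Let $P\to M$ be the unit circle bundle of $L$.
Parallel transport lifts $\Phi_t$ to an action $\tilde\Phi_t$ of $\R^k$
on $P$.

\subsection{Periods}\label{sec:periods}

\begin{proof}[Proof of Proposition~\ref{prop:periods}]
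(a)$\Rightarrow$(c). Suppose that $|\hol(x,t)-1|<1$ for all periods of
$x$ with $|t|\le\Lambda$. Let $\sigma$ be a unit section near $x$. By
compactness, $x$ has a neighborhood $O\subset f^{-1}(U')$ with the
following property: if $y,\Phi_ty\in O$ and $|t|\le\Lambda$, the angle
between $\tilde\Phi_t\sigma(y)$ and $\sigma(\Phi_ty)$ is less than
$\pi/3$.

Fix a bump function $\chi\ge0$ supported in the ball of radius $1/2$ in
$\R^k$, and take a bump function $\varphi\ge0$ supported in $O$. Put
\begin{align*}
u(y)&=\int\chi(t/\Lambda)\,\varphi(\Phi_ty)\,
       \tilde\Phi_{-t}\sigma(\Phi_ty)\,dt,\\
w(y)&=\int\chi(t/\Lambda)\,\varphi(\Phi_ty)\,dt.
\end{align*}
The bound on the angles gives $|u|\ge w/2$. The section $\nabla_{X_j}u$
is obtained by replacing $\chi$ with $-\Lambda^{-1}\partial_j\chi$. The
function $|\partial_j\chi|$ is dominated by a finite sum of translates
of $\chi$, and $\Phi_t$ preserves the measure. Hence
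$\|\nabla_{X_j}u\|\le C_k\Lambda^{-1}\|u\|$, where $C_k$ depends only on
$k$. This contradicts (a) for large $\Lambda$.

(b)$\Rightarrow$(c). Carry out the same construction on the orbit
$\R^k/\Gamma_x$ with its Haar measure, where $\Gamma_x$ is the
stabilizer. The holonomy character of $\Gamma_x$ extends to $\R^k$, so
$L$ is trivialized on the orbit by a joint eigensection of the
$\nabla_{X_j}$. Plancherel's theorem then gives a joint eigensection
with $|\eta|\le\sqrt k\,C_k/\Lambda$.

(c)$\Rightarrow$(b). A non-zero solution forces
$e^{i\langle\eta,t\rangle}\hol(x,t)=1$, so $|\eta|\ge1/\Lambda$.

(c)$\Rightarrow$(a). Put $e=\sum_j|\nabla_{X_j}u|^2$. If $t$ is a period
of $x$ as in (c), then
$|u(y)|^2\le\Lambda^2\int_0^1e(\Phi_{st}y)\,ds$ for all $y$ in the orbit
of $x$. Therefore
$$\int_{|\tau|\le\Lambda}|u(\Phi_\tau x)|^2d\tau
\le\Lambda^2\int_{|\tau|\le2\Lambda}e(\Phi_\tau x)\,d\tau .$$
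Integrating in $x$ gives (a) with $c=2^{-k}\Lambda^{-2}$.

(c)$\Rightarrow$(d). The points having a period as in (d), with the
given $\Lambda$, form a closed subset of $f^{-1}(U')$. We show that they
are dense. On a dense open set the rank of $df$ is locally constant, and
there the orbits form a foliation. Take any closed ball in this set. The
pairs $(x,t)$ as in (c), with $x$ in the ball, form a compact set. Cover
it by finitely many small compact pieces, each near one of its points
$(x_0,t_0)$. The projection of some piece to $M$ has an interior point.

For $(x,t)$ in that piece, $\Phi_{t_0}x=\Phi_{t_0-t}x$ lies on the
plaque of $x$, and $\Phi_t$ and $\Phi_{t_0}$ induce the same map of the
local leaf space. If $x$ is an interior point of the projection, this
map is therefore the identity near the plaque of $x$. Then $d\Phi_t$ is
the identity both on the tangent space of the orbit and on the quotient
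of $T_xM$ by it, so it is unipotent. The converse implication is
trivial.
\end{proof}

Let $\mathcal I=\{(x,t):\Phi_tx=x\}$. Given a compact set $E\subset U$
of acyclic points, we choose balls $B_1,\dots,B_r\subset\R^k$ and
continuous functions $\kappa_a:M\times\R^k\to[0,1]$ as follows.
\begin{enumerate}
\item[(K1)] $\kappa_a$ has compact support in $M\times B_a$. For
$\tau\in B_a-B_a$ the field $X_\tau$ is $C^1$-small near the projection
of this support to $M$.
\item[(K2)] On $\mathcal I$ the function $\kappa_a$ is
$\Phi$-invariant. It vanishes there unless $\hol(x,t)\ne1$ and the
spectrum of $d\Phi_t|_{T_xM}$ lies in $\{|z-1|\le1/2\}$.
\item[(K3)] Every $x\in f^{-1}(E)$ has a period $t$ with
$\kappa_a(x,t)=1$ for some $a$.
\end{enumerate}
In (K1) we require that, in a fixed finite family of charts,
$|dX_\tau|<1$ and $|\Phi_\tau x-x|\ge|X_\tau(x)|/2$. This holds for all
sufficiently small balls. The functions exist by (d): on $\mathcal I$
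take suitable functions of $t$, $f(x)$, $\hol(x,t)$ and the
characteristic polynomial of $d\Phi_t$, and extend them by Tietze's
theorem.

\subsection{Approximate systems}

Fix a Riemannian metric $g_0$ on $M$, with distance $d$. For $\delta>0$
let $G_\delta$ be the metric on $P$ which is $\delta^{-2}g_0$ on the
horizontal spaces and standard on the fibers. The objects below depend
on $\delta\to0$, and only a fixed compact part of $M$ is relevant. They
are all compatible with the structure group of $P$, so maps of $P$
descend to $M$.

A family of tensors is \emph{bounded} if it and each of its covariant
derivatives are bounded with respect to $G_\delta$, uniformly in all
parameters. A family of maps is bounded if their differentials are. We
write $A\approx B$ if the $G_\delta$-distance between $A$ and $B$ tends
to $0$ uniformly. For bounded families, interpolation then gives the
same for all derivatives, at any fixed distance from the edge of the
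domain. No bound on derivatives in the circle variable $s$ will be
needed.

\begin{definition}
An \emph{approximate system of level $R$ and constant $C$} consists of
bounded functions $\ell_1,\dots,\ell_r$ and a bounded $2$-form $\Omega$
on $M$, a bounded metric $G$ on $P$ uniformly equivalent to $G_\delta$,
and bounded maps
$$\psi_a^s:P|_{\{\ell_a<R\}}\to P,$$
smooth in $s\in\R/\Z$. Wherever the expressions are defined, we require
\begin{gather}
\psi_a^0\approx\mathrm{id},\quad
\psi_a^s\psi_a^{s'}\approx\psi_a^{s+s'},\quad
\psi_a^s\psi_b^{s'}\approx\psi_b^{s'}\psi_a^s,\quad
(\psi_a^s)^*\Omega\approx\Omega,\label{eq:A1}\\
|\ell_b\circ\psi_a^s-\ell_b|\le C.\label{eq:A2}
\end{gather}
\end{definition}

Put
$$\lambda_a(x,t)=\log\frac{1+d(\Phi_tx,x)/\delta}{\kappa_a(x,t)}
\in[0,\infty],\qquad
\ell_a^0(x)=\min\Big\{2R,\ \min_t\lambda_a(x,t)\Big\}.$$
Call a pair $(x,t)$, depending on $\delta$, a \emph{near period} for $a$
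if $\lambda_a(x,t)$ stays bounded. Its limit points lie in
$\mathcal I\cap\{\kappa_a>0\}$.

For a near period, use normal coordinates at $x$ and trivialize $P$ by
radial parallel transport. Let $\alpha$ be the first-order Taylor
polynomial of $\Phi_t$ at $x$, and let $e^{2\pi im}$, $0<m<1$, be the
phase of $\tilde\Phi_t$ at $x$. Regard the affine map $\alpha$ as a
matrix of size $\dim M+1$. By (K2) it has a principal logarithm for
small $\delta$. Over an $O(\delta)$-neighborhood of $x$, and for bounded
$s\in\R$, define
\begin{equation}\label{eq:psi}
\psi_{x,t}^s=e^{-2\pi ism}\,\tilde\Phi_{st}\circ\exp(-s\log\alpha).
\end{equation}
These maps are bounded, and they change $f$ by $O(\delta)$.

\begin{lemma}\label{lem:approx}
There is a constant $C$ such that for every $R>C$ there is an
approximate system of level $R$ and constant $C$ with $G=G_\delta$,
$\Omega=\delta^{-2}\omega$ and $|\ell_a-\ell_a^0|\le C$, and with
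$\psi_a^s\approx\psi_{x,t}^s$ near $x$ for all near periods $(x,t)$ for
$a$.
\end{lemma}

\begin{proof}
It suffices to check uniform statements along a subsequence of an
arbitrary sequence of points and parameters with $\delta\to0$. Magnify
the normal coordinates by $1/\delta$. Then $P$ near $x$ converges to the
product of an affine symplectic space and a circle. For bounded $\tau$,
the map $\tilde\Phi_\tau$ converges to a map from the limit space at $x$
to the limit space at $\Phi_\tau x$. This limit is the product of an
affine symplectic map and a rotation.

If $(x,t)$ is a near period, $\Phi_t$ converges to an affine
automorphism of the limit space at $x$, which is the limit of $\alpha$.
The same holds at $\Phi_\tau x$. Since the action is abelian, the limit
of $\Phi_\tau$ intertwines these two automorphisms, and hence their
logarithms. For the same reason the logarithms belonging to two near
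periods at $x$ commute. The principal logarithm of a symplectic matrix
is infinitesimally symplectic. Thus, in the limit, the maps
\eqref{eq:psi} satisfy the group law, equal the identity at $s=1$,
preserve $\Omega$, and commute with one another and with every
$\tilde\Phi_\tau$.

Next let $(x,t)$ and $(x',t')$ be near periods for the same $a$, with
$d(x,x')=O(\delta)$, and put $\tau=t'-t$. Then
$d(\Phi_\tau x,x)=O(\delta)$, so $X_\tau(x)=O(\delta)$ by (K1). Hence
$X_\tau$ converges to an affine vector field $\zeta$, whose linear part
has eigenvalues of modulus at most $1$. In the limit $m'=m$,
$\alpha'=\alpha e^\zeta$, and $\zeta$ commutes with $\alpha$. The
eigenvalues of $\log\alpha+\zeta$ have imaginary part in $(-\pi,\pi)$,
so $\log\alpha'=\log\alpha+\zeta$. Since
$\tilde\Phi_{st'}=\tilde\Phi_{st}\tilde\Phi_{s\tau}$, we get
$\psi^s_{x',t'}\approx\psi^s_{x,t}$.

We now check \eqref{eq:A2} for $\ell_b^0$. Let $(x,t)$ be a near period
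for $a$, let $y=\psi_{x,t}^s(x)$, and suppose that
$\ell_b^0(x)=\lambda_b(x,t')<2R$. By (K1) and (K2), the linear part of
the limit of $\psi^s_{x,t}$ is bounded for $|s|\le1$ by a constant
$C_1\ge1$ independent of $R$. Commutation with $\Phi_{t'}$ gives
$$d(\Phi_{t'}y,y)\le C_1\,d(\Phi_{t'}x,x)+o(\delta).$$
The pairs $(x,t')$ and $(y,t')$ converge to points of one orbit in
$\mathcal I$, so the values of $\kappa_b$ have the same positive limit.
Hence $\ell_b^0(y)\le\ell_b^0(x)+\log C_1+o(1)$. This is also true when
$\ell_b^0(x)=2R$. Replacing $s$ by $-s$ gives the opposite inequality.
Likewise, the Lipschitz bound for $\Phi_{t'}$ bounds the oscillation of
$\ell_b^0$ on balls of radius $2\delta$, independently of $R$.

Finally take a $\delta$-net and a bounded partition of unity subordinate
to the $2\delta$-balls about its points. Define $\ell_a$ by averaging
the values of $\ell_a^0$ at the net points. Define $\psi_a^s$ as the
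weighted Riemannian center of mass \cite{GK} of the maps \eqref{eq:psi}
at the net points, using also a partition of unity on $\R/\Z$ to make it
periodic in $s$. The maps being averaged agree up to $\approx$, so all
the assertions follow.
\end{proof}

\subsection{Rectification}

\begin{lemma}\label{lem:rectify}
Take an approximate system of level $R$ and constant $C$, and a smooth
function $h$ on $M$. There is a constant $C'$, depending only on $C$ and
$r$, such that for small $\delta$ the data can be replaced by data
$(\hat\psi_a,\hat\ell_a,\hat G,\hat\Omega,\hat h)$ with the following
properties.
\begin{enumerate}
\item $\hat\psi_a\approx\psi_a$, $\hat\Omega\approx\Omega$ and
$|\hat\ell_a-\ell_a|\le C'$. The function $\hat h$ is obtained from $h$
by $r$ successive weighted averages along maps $\approx\psi_a^s$.
\item $\hat\psi_a$ is a smooth circle action over
$\{\hat\ell_a<R-C'\}$. These actions commute and preserve $\hat G$,
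$\hat\Omega$, $\hat h$ and all $\hat\ell_b$.
\item The construction depends smoothly on additional parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{One circle.} Write $\psi=\psi_b$ and $\gamma_p(s)=\psi^s(p)$. The
metric $G$ has bounded geometry, uniformly in $\delta$. For a continuous
loop $\gamma$ in a small $C^0$-ball about $\gamma_p$, define a vector
field along $\gamma$ by
$$\mathcal E(\gamma)(s)=\int_0^1
\exp_{\gamma(s)}^{-1}\big(\psi^{u}\gamma(s-u)\big)\,du .$$
This is a smooth vector field on an open set of the Banach manifold of
continuous loops. Its derivatives are uniformly bounded, and it is
invariant under rotation of loops. At $\gamma_p$, \eqref{eq:A1} gives
$\mathcal E\approx0$ and $\nabla\mathcal E\approx\Pi-1$, where $\nabla$
is the pointwise Levi-Civita derivative and
$$(\Pi v)(s)=d_p\psi^s\int_0^1(d_p\psi^u)^{-1}v(u)\,du .$$
The operator $\Pi$ is a uniformly bounded projection onto the space of
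fields $d_p\psi^s(w)$, $w\in T_pP$. So on a ball of radius independent
of $\delta$, the spectrum of $\nabla\mathcal E$ stays near $\{0,-1\}$.
Let $Q_\gamma$ be the Riesz projection for the part near $-1$, and
consider the equations
\begin{equation}\label{eq:loop}
Q_\gamma\mathcal E(\gamma)=0,\qquad\gamma(0)=p .
\end{equation}
The first is an equation in the bundle of ranges of $Q$, and is modelled
on \cite{W}. The loop $\gamma_p$ solves \eqref{eq:loop} up to $\approx$.
The linearization there is $\approx$ the map
$v\mapsto((\Pi-1)v,v(0))$, which is an isomorphism onto
$\Ker\Pi\oplus T_pP$ with uniformly bounded inverse.

By the implicit function theorem, \eqref{eq:loop} has a unique solution
$s\mapsto\hat\psi^s(p)$ in a ball of fixed radius. The maps $\hat\psi^s$
are bounded, and $\hat\psi\approx\psi$. A rotated solution again solves
\eqref{eq:loop}, with its new initial point, so uniqueness gives the
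group law. The action is continuous and each $\hat\psi^s$ is smooth, so
it is a smooth action on any invariant open set \cite{BM}. By
uniqueness, $\hat\psi$ commutes with every local isometry which commutes
with $\psi$ near the loop in question.

\emph{Induction.} Put $R_b=R-bK$, where $K$ is large in terms of $C$ and
$r$. We arrange that after step $b$ the data form an approximate system
of level $R_b$ with the following property: for $a\le b$, over
$\{\ell_a<R_b\}$, the maps $\psi_a^s$ form an action which preserves
$G,\Omega,h,\ell_1,\dots,\ell_r$ and commutes with all the $\psi_c$.

At step $b$, first replace $\psi_b$ by the solution of \eqref{eq:loop}
over $\{\ell_b<R_b+3K/4\}$. Let $\bar\ell_b$ be the average of $\ell_b$
along its orbits. Let $\beta$, with values in $[0,1]$, be a function of
$\bar\ell_b$ which is $1$ for $\bar\ell_b\le R_b+K/4$ and $0$ for
$\bar\ell_b\ge R_b+K/2$. Extend it by zero. Replace each tensor $A$
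among $G,\Omega,h,\ell_1,\dots,\ell_r$ by
$$(1-\beta)A+\beta\int_0^1(\psi_b^u)^*A\,du .$$
Then, for $c\ne b$, replace $\psi_c^s(p)$ by a center of mass for the
new metric. In it the point $\psi_c^s(p)$ has weight $1-\beta(p)$, and
the points $\psi_b^{-u}\psi_c^s\psi_b^u(p)$, $u\in\R/\Z$, have uniform
total weight $\beta(p)$.

These operations preserve boundedness. By \eqref{eq:A1} they change the
maps and $\Omega$ only up to $\approx$. They change each $\ell_c$, and
the constant in \eqref{eq:A2}, by an amount depending only on the
previous constant. By \eqref{eq:A2} and the choice of $K$, the new data
at $p$ involve only points where each $\ell_c$ differs from $\ell_c(p)$
by less than $K/8$. So they are defined at level $R_b$.

Over $\{\ell_b<R_b\}$ we have $\beta=1$ at all the points involved, so
the new data are $\psi_b$-invariant. For $a<b$, over $\{\ell_a<R_b\}$,
all inputs of the operations are $\psi_a$-invariant, and hence so are
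the outputs. In particular the rectified $\psi_b$ commutes with $\psi_a$
there, and the last operation leaves $\psi_a$ unchanged. This completes
the induction. All the operations are smooth in parameters.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} assuming
Theorem~\ref{thm:top}}

\emph{Definition.} Choose $h_0\in C_c^\infty(U,[0,1])$ positive on
$\Sigma$, and a compact neighborhood $E\subset U\setminus\Sigma$ of the
boundary of $\{h_0>0\}$. Choose functions $\kappa_a$ for $E$. Apply
Lemmas~\ref{lem:approx} and~\ref{lem:rectify} with $h=h_0\circ f$ and
$R>C+2C'+2$. This is possible because $C$ and $C'$ do not depend on $R$.

The metric $\hat G$ defines a connection on $L$, by the orthogonal
complement of the fibers, and a quotient metric on $M$. Polar
decomposition of $\hat\Omega$ with respect to the latter gives an
invariant almost Hermitian structure. Its almost complex structure is
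homotopic to an $\omega$-compatible one, since
$\hat\Omega\approx\delta^{-2}\omega$. With the functions
$\hat\ell_a-(R-C'-2)$ we obtain a circle system.

By (K3), its set $V_\infty$ contains $f^{-1}(E)$. The value $\hat h(x)$
is an average of values of $h_0$ within $O(\delta)$ of $f(x)$. Hence
$\supp\hat h\cap\{\hat h=0\}\subset f^{-1}(E)$ for small $\delta$, and
$\hat h$ is a cut-off.

We claim that the system is acyclic for small $\delta$. Otherwise
\eqref{eq:weight} fails along a sequence $(x_\delta,\xi_\delta)$, with
$I$ fixed and $|\xi_\delta|=1$. Let $w_\delta$ be its left side. Choose
$p_\delta\in P$ over $x_\delta$, and near periods at $x_\delta$ for all
$a\in I$. After passing to a subsequence, these data converge to
$x,p,\xi$ and periods $t_a$, with $\hol(x,t_a)=e^{2\pi im_a}$ and
$0<m_a<1$. Put $\tau=\sum\xi_at_a$. By \eqref{eq:psi},
$$e^{-2\pi isw_\delta}p_\delta
=\prod_{a\in I}\hat\psi_a^{\,s\xi_{\delta,a}}(p_\delta)
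\ \longrightarrow\
e^{-2\pi is\sum\xi_am_a}\,\tilde\Phi_{s\tau}(p)$$
uniformly for $0\le s\le1$. Projecting to $M$ gives $X_\tau(x)=0$, so
$\tilde\Phi_{s\tau}(p)=p$. It follows that
$w_\delta\to\sum\xi_am_a<\sum\max(\xi_a,0)$, a contradiction.

We define $RR(M,L)=\Ind(\hat h)$ for small $\delta$.

\emph{Independence of the choices.} The two verifications above are
uniform over compact families of choices. By Lemma~\ref{lem:rectify}(3)
and Theorem~\ref{thm:top}(3), it is enough to join different choices by
paths of approximate systems.
\begin{enumerate}
\item The level $R$, the levels used in the induction and the functions
defining $\beta$ can be varied continuously. So we may take $R$ and $K$
as large as we wish.
\item Suppose we change $g_0$ or the patching, or replace $\delta$ by
$\delta'\in[\delta/2,\delta]$. The maps change only up to $\approx$, the
functions $\ell_a$ by an amount bounded independently of $R$, and
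$\Omega$ by a bounded positive factor. Interpolate the maps along short
geodesics and the tensors linearly. In particular the index is constant
for small $\delta$.
\item A function $\kappa_a$ which is not needed in (K3) can be removed.
Indeed, replace $\ell_a$ by $\ell_a+\nu$ and increase $\nu$ until
$\{\ell_a<R\}$ is empty; step $a$ then does nothing. Thus any two lists
of functions $\kappa_a$ are connected through their concatenation.
\item Two functions $h_0$ are joined linearly, after enlarging $E$ so
that it serves for the whole segment.
\end{enumerate}

\emph{The three properties.} Property 1 follows by taking $h_0=1$ near
$f(M)$. For property 2, take $h_0$ to be a sum of functions supported in
the sets $U_i$, and make the other choices separately over each $U_i$.

For property 3, choose $h_0$ and $E$ independent of $\nu$. The constant
$\Lambda$ of Proposition~\ref{prop:periods} is uniform over
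$E\times[0,1]$. So the $\kappa_a$ can be chosen continuous in $\nu$, and
all the estimates are uniform in $\nu$. Subdivide $[0,1]$, depending on
$\delta$, so finely that the forms, the connections, the flows for
bounded times and the $\kappa_a$ at consecutive points differ by
$O(\delta^2)$. The corresponding maps agree up to $\approx$. The
interpolation in 2 shows that, for small $\delta$, all consecutive
indices are equal. \qed

\section{Local index}

We now prove Theorem~\ref{thm:top}. Let $D$ be the spin$^c$ Dirac
operator on $\Lambda^{0,*}T^*M\otimes L$ determined by $g$, $J$ and
$\nabla$. Clifford multiplication is denoted by $c$, with
$c(v)^2=-|v|^2$.

\subsection{The vanishing lemma}

Over $W_a$, write the Lie derivative on this bundle as
$$2\pi ik_a=\nabla_{Y_a}+\Theta_a+2\pi i\mu_a ,$$
where $\Theta_a$ is an endomorphism of $\Lambda^{0,*}T^*M$. The operator
$k_a$ has integer spectrum. Let $H_a$ be $+1$ on the Fourier modes with
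$k_a\ge1$ and $-1$ on those with $k_a\le0$. It preserves smoothness and
commutes with invariant differential operators.

Fix a smooth function $\rho\ge0$ on $\R$ which is positive exactly on
$(-\infty,0)$, and put $\rho_a=\rho(\ell_a)$. On $M_h=\{h>0\}$ define
$$B=i\sum_a\rho_a\,c(Y_a)H_a,\qquad D_T=hDh+Th^{-2}B .$$
The operator $B$ is bounded, odd and self-adjoint, and it commutes with
invariant functions. If invariant functions $\chi_I$ satisfy
$\sum\chi_I^2=1$, we therefore have
\begin{equation}\label{eq:IMS}
\sum_I\|D_T\chi_Iu\|^2=\|D_Tu\|^2+\sum_I\big\|h^2|d\chi_I|u\big\|^2 .
\end{equation}
The proof of the following lemma is postponed to
Section~\ref{sec:vanishing}.

\begin{lemma}\label{lem:vanishing}
Let $K\subset V_\infty$ be compact and invariant. There is $c_0>0$ such
that, for large $T$,
$$\|D_Tu\|^2\ge c_0T\|u\|^2$$
for all smooth $u$ with compact support in $K\cap M_h$. The constants
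are uniform in compact smooth families.
\end{lemma}

\subsection{Definition and invariance}

The operator $D_T$ is essentially self-adjoint on $C_c^\infty(M_h)$. To
see this, take a function $\zeta$ equal to $0$ near $0$ and to $1$ on
$[1,\infty)$. If $u$ is in the maximal domain, then $\zeta(jh)u$ has
compact support and lies in $H^1$ by ellipticity. It tends to $u$ in the
graph norm, because $[D_T,\zeta(jh)]=O(1/j)$.

For small $\epsilon$ the set $K=\supp h\cap\{h\le2\epsilon\}$ lies in
$V_\infty$. Take functions $\chi,\chi'$ of $h$ with $\chi^2+\chi'^2=1$,
such that $\chi=0$ for $h\le\epsilon$ and $\chi'=0$ for
$h\ge2\epsilon$. Lemma~\ref{lem:vanishing} and \eqref{eq:IMS} give, for
large $T$,
\begin{equation}\label{eq:coercive}
\|u\|^2\le\tfrac14\|D_Tu\|^2+2\|\chi u\|^2 .
\end{equation}
By Rellich's lemma, multiplication by $\chi$ is compact on the domain of
$D_T$. So the spectral subspace of $D_T$ for $[-1,1]$ is finite
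dimensional.

\begin{definition}
$\Ind(h)$ is the graded dimension of $\Ker D_T$ for large $T$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Property 2 is clear. Property 1 holds because $D_T$ is then a bounded
perturbation of $D$. It remains to show that the index is locally
constant in $T$ and in the parameter of a family.

Let $A_j$ be the operators for a convergent sequence of parameters, and
$A$ the operator for the limit, defined on $M_h$. Identify the bundles
with their $L^2$ inner products smoothly in the parameter, and extend
sections by zero to $M$. We have $A_ju\to Au$ for
$u\in C_c^\infty(M_h)$, which is a core for $A$. Hence the resolvents,
and so all $C_0$ functions of the $A_j$, converge strongly on
$L^2(M_h)$.

Choose $0<\lambda\le1$ so that $A$ has no non-zero spectrum in
$[-2\lambda,2\lambda]$. Let $P_j$ be the spectral projection of $A_j$
for $[-\lambda,\lambda]$. On $L^2(M_h)$ it converges strongly to the
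projection onto $\Ker A$. So, for large $j$, $P_j$ maps $\Ker A$
injectively into its range, preserving the grading.

If this map were not onto along a subsequence, there would be unit
vectors $u_j=P_ju_j$ orthogonal to $\Ker A$. They tend weakly to $0$ on
$M_h$. Rellich's lemma gives $\chi_ju_j\to0$, where $\chi_j$ is the
function $\chi$ for $A_j$. This contradicts \eqref{eq:coercive}.
Finally, the graded dimension of the range of $P_j$ is that of
$\Ker A_j$.
\end{proof}

\subsection{Proof of the vanishing lemma}\label{sec:vanishing}

\emph{Reduction to a vector field.} Take a smooth function $\vartheta$
equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. For
$I\subset\{1,\dots,r\}$ put
$$\chi_I=\prod_{a\in I}\cos\vartheta(\ell_a)
\prod_{a\notin I}\sin\vartheta(\ell_a).$$
By \eqref{eq:IMS} we may assume that $u$ is supported in
$K_I=K\cap\supp\chi_I$. The circles indexed by $I$ act on a neighborhood
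of $K_I$, and $\rho_a=0$ on $K_I$ for $a\notin I$. On such sections the
involutions $H_a$, $a\in I$, commute with one another and with $D_T$. So
we may also assume that $H_au=\epsilon_au$ with $\epsilon_a=\pm1$.

Put $\xi_a=\epsilon_a\rho_a$ and $v=\sum_{a\in I}\xi_aY_a$. Then
$Bu=ic(v)u$, and $\dv v=0$. For an orthonormal frame $(e_j)$,
\begin{align*}
D\,ic(v)+ic(v)D
&=-2i\nabla_v+i\sum_jc(e_j)c(\nabla_{e_j}v)\\
&=4\pi\sum_a\xi_a(k_a-\mu_a)+S,
\end{align*}
where $S$ is the self-adjoint endomorphism
$$S=2i\sum_a\xi_a\Theta_a+i\sum_jc(e_j)c(\nabla_{e_j}v).$$
On the Fourier modes of $u$ we have $\xi_ak_a\ge\max(\xi_a,0)$. Hence
\begin{equation}\label{eq:cross}
2\,\mathrm{Re}\langle Du,ic(v)u\rangle\ge\langle(q+S)u,u\rangle,
\qquad q=4\pi\sum_a\big(\max(\xi_a,0)-\xi_a\mu_a\big).
\end{equation}
Since $K\subset V_\infty$, the vector $\xi$ does not vanish on $K_I$. By
\eqref{eq:weight}, $q>0$ at the zeros of $v$ in $K_I$.

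\emph{A pointwise bound.} We claim that $|S|\le\|\nabla v\|_1$ at such a
zero $x$, where $\|\cdot\|_1$ is the trace norm. The field
$Z=\sum\xi_a(x)Y_a$ preserves $g$ and $J$ and vanishes at $x$. At $x$,
$$\nabla v=F+F',\qquad F=\nabla Z,\qquad F'=\sum_a d\xi_a\otimes Y_a .$$
The endomorphism $F$ is skew and commutes with $J$. From $[Z,Y_a]=0$ and
$Z\xi_a=0$ we get $FY_a=0$ and $d\xi_a\circ F=0$. Thus $F'$ takes values
in $\Ker F$ and vanishes on $(\Ker F)^\perp$. It follows that
$\|\nabla v\|_1=\|F\|_1+\|F'\|_1$.

Using a singular basis for $F'$, we see that its contribution to $S$ has
norm at most $\|F'\|_1$. For the rest, choose a unitary basis with
$Fe_j=r_jJe_j$, and let $N_j$ be the projection onto the forms
containing $d\bar z_j$. Then
$$ic(e_j)c(Je_j)=1-2N_j,\qquad \sum_a\xi_a\Theta_a=-i\sum_jr_jN_j .$$
The rest of $S$ is therefore $2\sum r_j(1-N_j)$. Its norm is at most
$2\sum|r_j|=\|F\|_1$, which proves the claim.

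\emph{The estimate.} The trace norm of $\nabla v$ is the supremum of
$\tr(\Gamma\nabla v)$ over endomorphisms $\Gamma$ with $|\Gamma|<1$. By
the claim and a partition of unity, there are $\theta<1$ and a smooth
endomorphism $\Gamma$ of $TM$, with $|\Gamma|\le\theta$, such that
\begin{equation}\label{eq:positive}
q+S+\dv(\Gamma v)>0\quad\text{at the zeros of $v$ in $K_I$.}
\end{equation}
Integration by parts gives
$$T\int\dv(\Gamma v)|u|^2
\le\theta\|h^2\nabla u\|^2+\theta T^2\big\|h^{-2}|v|u\big\|^2 .$$
The Lichnerowicz formula applied to $h^2u$ gives
$\|h^2Du\|^2\ge\theta\|h^2\nabla u\|^2-C\|u\|^2$, with $C$ independent
of $T$. Combining these with \eqref{eq:cross} and $h\le1$, we obtain
\begin{multline*}
\|h^2Du+Th^{-2}ic(v)u\|^2\\
\ge\Big\langle\big((1-\theta)T^2|v|^2+T(q+S+\dv(\Gamma v))-C\big)u,
u\Big\rangle .
\end{multline*}
For large $T$, the endomorphism on the right is at least a positive
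multiple of $T$ on $K_I$. Near the zeros of $v$ this follows from
\eqref{eq:positive}, and elsewhere from the first term. Since
$hDh-h^2D$ is bounded, the lemma follows. For a family, choose $\Gamma$
on the total space. \qed

\section{Examples}

We first note a consequence of deformation invariance.

\begin{corollary}\label{cor:commute}
Let $f$ and $f'$ be two systems on $(M,\omega,L,\nabla)$ as in
Theorem~\ref{thm:main}. If the components of $f$ commute with those of
$f'$, the two systems define the same number $RR(M,L)$.
\end{corollary}

\begin{proof}
The construction is unchanged when zero components are appended to a
system. The families $(f,\nu f')$ and $(\nu f,f')$ satisfy the
hypothesis of property 3, because extra components only increase the
left side of \eqref{eq:gap}.
\end{proof}

\begin{example}[a regular Bohr--Sommerfeld torus]
For a complete system, a neighborhood of such a torus is isomorphic,
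with its line bundle and its fibration, to a neighborhood of the only
Bohr--Sommerfeld fiber of $(T^2)^n\to T^n$, where each $T^2$ has area
one. By Corollary~\ref{cor:commute} and Theorem~\ref{thm:main}, its
local number is $RR((T^2)^n)=1$, as in \cite{FFY1}.
\end{example}

On $T^*T^n$ we use action-angle coordinates $(x_j,\theta_j)$, with
$\theta_j\in\R/\Z$, and the connection $d-2\pi i\sum x_jd\theta_j$.

\begin{example}[non-periodic orbits]
Let $N$ be a closed prequantized manifold, and let $K_1(\theta,z)$ and
$K_2(\theta,z)$ be time-periodic Hamiltonians on $N$. Suppose that at
each $z\in N$ one of them vanishes, together with its differential, for
all $\theta$. Their supports may touch, and their dynamics is otherwise
arbitrary. On $T^*T^2\times N$ the functions
$f_j=x_j+K_j(\theta_j,z)$ commute. At every point one of the $X_j$ has
period one and holonomy $e^{2\pi if_j}$. By
Proposition~\ref{prop:periods}, every value with $f_1,f_2\notin\Z$ is
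acyclic.
\end{example}

\begin{example}[an acyclic singular fiber without symmetry]
\label{ex:nocircle}
On $T^*T^3$ write $y=x_3$. Let $w(y)\ge0$ be a proper smooth function
which vanishes only at $0$, has $w'\ne0$ on a dense set, and has a
strict local maximum at $1/j$ for each integer $j\ne0$. Choose bump
functions $\beta_j(y)$ with disjoint supports in intervals not
containing $0$, and bump functions $\gamma_j(y)$, such that
$\gamma_j=1$ near $1/j$ and $\beta_j=1$ near $\supp\gamma_j$. Put
$n(j)=1$ for $j<0$ and $n(j)=2$ for $j>0$, and define
\begin{gather*}
f_1=x_1+\sum_{j<0}\frac{\beta_j(y)\,y}{q_j},\qquad
f_2=x_2+\sum_{j>0}\frac{\beta_j(y)\,y}{q_j},\\
f_3=w(y)+\sum_{j\ne0}\epsilon_j\gamma_j(y)
\cos2\pi(q_j\theta_3-\theta_{n(j)}).
\end{gather*}
If the integers $q_j$ grow fast enough, and the $\epsilon_j>0$ are then
small enough, this is a smooth completely integrable system, and $f_3>0$
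for $y\ne0$. The field $X_1$ has period one for $y\ge0$, and $X_2$ has
period one for $y\le0$. So the value of $f$ on the singular fiber
$F=\{x_1=x_2=1/2,\ y=0\}$ is acyclic.

Suppose that a circle acts on a connected neighborhood of $F$ and
preserves $f$. Let $(m_1,m_2,m_3)$ be the class of its orbits in
$H_1(T^3)$. For large $|j|$ the action preserves the torus
$$f_1=f_2=1/2,\qquad y=1/j,\qquad q_j\theta_3-\theta_{n(j)}\in\Z,$$
because this is a component of a fiber. Hence $q_jm_3=m_{n(j)}$ for all
large $|j|$, which forces $m_1=m_2=m_3=0$. The orbits in $F$ thus have
trivial holonomy. So the acyclicity of $F$ does not come from any torus
action preserving the system.
\end{example}

\section{Comments}

\begin{enumerate}
\item \emph{Exact Bohr--Sommerfeld orb} One would like to replace
$\Sigma$ by the closure of the set of values taken on Bohr--Sommerfeld
orbits, that is, to require Proposition~\ref{prop:periods}(b) only for
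$\eta=0$. We neither prove nor disprove that statement. The two sets can
differ. For example, take $f=(x_1+x_2z,x_2)$ on $T^*T^2\times S^2$, with
$z$ the height function. There is no Bohr--Sommerfeld orbit over a
neighborhood of $(1/2,0)$. But for small $x_2\ne0$ the only bounded
periods away from the poles are those of $X_2$, whose holonomy is close
to $1$, so (c) fails.

\item \emph{Other line bundles.} The relation between $\omega$ and the
curvature entered the proof only through the flatness of $L$ along the
orbits. Theorem~\ref{thm:main} therefore holds for every Hermitian line
bundle with connection which is flat along the orbits.

\item \emph{Comparison.} Our integers have all the properties asserted
in \cite[Theorem~2.2]{FFY1}, but they are defined by a different
perturbation of the Dirac operator. We have not proved that they equal
the local indices of \cite{FFY1,FFY2} in every case where both are
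defined.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BM} S.~Bochner and D.~Montgomery,
\emph{Groups of differentiable and real or complex analytic
transformations}, Ann. of Math. 46 (1945), 685--694.

\bibitem{CG} J.~Cheeger and M.~Gromov,
\emph{Collapsing Riemannian manifolds while keeping their curvature
bounded, I, II}, J. Differential Geom. 23 (1986), 309--346; 32 (1990),
269--298.

\bibitem{F} H.~Fujita,
\emph{Cobordism invariance and the well-definedness of local index},
arXiv:1409.1344.

\bibitem{FFY1} H.~Fujita, M.~Furuta and T.~Yoshida,
\emph{Torus fibrations and localization of index I},
J. Math. Sci. Univ. Tokyo 17 (2010), 1--26; arXiv:0804.3258.

\bibitem{FFY2} H.~Fujita, M.~Furuta and T.~Yoshida,
\emph{Torus fibrations and localization of index II}, arXiv:0910.0358.

\bibitem{FFY3} H.~Fujita, M.~Furuta and T.~Yoshida,
\emph{Torus fibrations and localization of index III}, arXiv:1008.5007.

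\bibitem{GK} K.~Grove and H.~Karcher,
\emph{How to conjugate $C^1$-close group actions},
Math. Z. 132 (1973), 11--20.

\bibitem{HKY} M.~D.~Hamilton, Y.~Karshon and T.~Yoshida,
\emph{Integral-integral affine geometry, geometric quantization, and
Riemann--Roch}, arXiv:2411.10348.

\bibitem{Kub} Y.~Kubota,
\emph{The joint spectral flow and localization of the indices of
elliptic operators}, arXiv:1410.5569.

\bibitem{Kud} E.~A.~Kudryavtseva,
\emph{Hidden toric symmetry and structural stability of singularities in
integrable systems}, arXiv:2008.01067.

\bibitem{TZ} Y.~Tian and W.~Zhang,
\emph{An analytic proof of the geometric quantization conjecture of
Guillemin--Sternberg}, Invent. Math. 132 (1998), 229--259.

\bibitem{W} A.~Weinstein,
\emph{Almost invariant submanifolds for compact group actions},
J. Eur. Math. Soc. 2 (2000), 53--86.

\bibitem{Z1} N.~T.~Zung,
\emph{Symplectic topology of integrable Hamiltonian systems, I:
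Arnold--Liouville with singularities},
Compositio Math. 101 (1996), 179--215.

\bibitem{Z2} N.~T.~Zung,
\emph{Torus actions and automorphism groups of singularities of
integrable dynamical systems}, arXiv:math/0212319.

\end{thebibliography}

\end{document}
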